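\documentclass[prd,aps,nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\re}{\mbox{Re}\,}
\newcommand{\im}{\mbox{Im}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Uniform asymptotics for the quasi-normal acoustic frequencies of the Michel flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the quasi-normal acoustic frequencies of the Michel flow, the transonic radial inflow of a perfect fluid into a Schwarzschild black hole. Earlier numerical work found that they scale like the surface gravity $\kappa$ of the sonic horizon when the sonic radius $r_c$ is large compared to the Schwarzschild radius $r_H$. We first prove that the acoustic metric has exactly one sphere of circular sound rays for a class of equations of state containing all polytropes with $1<\gamma\le 5/3$. For these polytropes we then prove that the sphere generates quasi-normal modes at large angular momentum number $\ell$, and we obtain their frequencies with an error bound which is uniform in $\gamma$, $r_c/r_H$ and $\ell$.

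For a cold gas with $\gamma$ at or near $5/3$ the result covers every $\ell\ge1$. At $\gamma=5/3$, where no Newtonian transonic flow exists, it gives closed formulas which violate the scaling law: the decay rates are of order $\kappa$, but the oscillation frequencies are of order $\kappa\,(r_c/r_H)^{1/4}$. For fixed $\gamma<5/3$ we prove the scaling law for the relativistic spectrum, with a rate of convergence.
\end{abstract}


\maketitle

\section{Introduction}

Gas falling into a black hole supports sound waves, and their characteristic frequencies set the time scales on which a disturbed accretion flow rings and relaxes. The simplest relativistic setting for this problem is Michel's steady radial flow~\cite{Michel}, whose Newtonian counterpart is due to Bondi~\cite{Bondi}. Moncrief~\cite{Moncrief} showed that its potential perturbations obey the wave equation of an effective acoustic metric. This metric describes an analogue black hole with horizon at the sonic radius $r_c$. For recent work on radial perturbations from this point of view, see Refs.~\cite{Das,Jangid}.

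Chaverra, Morales and Sarbach~\cite{CMS} discovered numerically that this analogue black hole has quasi-normal frequencies $s=\sigma+i\omega$. For the polytrope with $\gamma=4/3$ they fitted the fundamental ones by
\begin{equation}
s/\kappa\simeq-0.387+(0.21+0.606\,\ell)\,i,\qquad 10\le r_c/r_H\le30,\quad 1\le\ell\le7,
\label{Eq:Fit}
\end{equation}
where $\kappa$ is the surface gravity of the sonic horizon, and concluded that $s$ scales like $\kappa$ for $r_c\gg r_H$. Chaverra and Sarbach~\cite{CSBondi} then showed that this scaling is exact in the Newtonian problem, which requires $\gamma<5/3$. They computed the Newtonian frequencies numerically and found empirically that $\omega/\kappa$ diverges roughly like $(5/3-\gamma)^{-0.25}$. The same exponent is contained in Foglizzo's earlier estimate of the refraction cut-off of the Bondi flow~\cite{Foglizzo}. In Refs.~\cite{CMS,CSBondi} the modes are found numerically, and the unstable circular sound ray is identified from a plot. The monatomic gas, $\gamma=5/3$, is not treated. Its sonic horizon owes its existence to relativistic effects, so the Newtonian argument does not apply to it.

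In this article we treat the whole family $1<\gamma\le5/3$ analytically. With $v_c$ the sound speed at $r_c$ in units of the speed of light, set
\begin{equation}
\delta^2:=\frac{5-3\gamma+9v_c^2}{2},\qquad L^2:=\ell(\ell+1),\qquad \epsilon^2:=\frac{\delta}{L^2}.
\label{Eq:Parameters}
\end{equation}
Our main result (Theorem~\ref{Thm:Main}) is that, whenever $\epsilon$ is small, there are quasi-normal modes with overtone numbers $k=0,1,\ldots$ and
\begin{equation}
\sigma=-\left(k+\tfrac12\right)\lambda+O(\kappa\epsilon^2),\qquad
\omega^2=L^2\Omega^2+c_k+O(\kappa^2\epsilon^2).
\label{Eq:Main}
\end{equation}
Here $\Omega$ and $\lambda$ are the angular velocity and Lyapunov exponent of the circular sound rays, $c_k$ is explicit, and the error constants do not depend on the flow or on $\ell$. For a cold monatomic gas $\delta$ is small, so the result applies even to the dipole. As $r_c/r_H\to\infty$ at $\gamma=5/3$ it gives
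\begin{equation}
s/\kappa\simeq-0.427\,(2k+1)+0.482\,i\sqrt{\ell(\ell+1)}\,(r_c/r_H)^{1/4},\qquad\ell\ge1,
\label{Eq:MonoIntro}
\end{equation}
with constants known exactly. Thus the scaling law fails for this gas.

The relation between quasi-normal modes and circular null geodesics is well known~\cite{Cardoso}, and the form of $c_k$ is that of the WKB expansion~\cite{IyerWill}. For a fixed analytic barrier such expansions were proved in Refs.~\cite{BCD,Sjostrand87}, and for the Schwarzschild black hole in Refs.~\cite{SBZ,HZ}. We use the complex scaling method of these works. Two difficulties are specific to the Michel flow. Its potential is known only implicitly, so one has to prove that it forms a single nondegenerate barrier. Moreover, the flow degenerates as $\delta\to0$, so that Eq.~(\ref{Eq:MonoIntro}) requires estimates which are uniform in the flow.

The article is arranged as follows. Sec.~\ref{Sec:Review} collects the known facts we need. In Sec.~\ref{Sec:Rays} we separate variables in the Bernoulli equation and prove that there is a unique sphere of circular sound rays. We also show that this can fail under the assumptions on the fluid made in Ref.~\cite{CMS}. In Sec.~\ref{Sec:Modes} we prove Eq.~(\ref{Eq:Main}). In Sec.~\ref{Sec:Results} we prove the scaling law for $\gamma<5/3$ and derive one formula which contains both Eq.~(\ref{Eq:MonoIntro}) and the empirical power law of Ref.~\cite{CSBondi}. We conclude in Sec.~\ref{Sec:Conclusions}, and an appendix provides the analytic continuation of the potential.

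\section{Review of the Michel flow and its acoustic perturbations}
\label{Sec:Review}

We set the speed of light to one. The fluid is described by its enthalpy per particle $h(n)$, a smooth positive function of the particle density $n$. Let $v_s^2:=d\log h/d\log n$ and $W:=d\log v_s/d\log n$. We consider the following conditions:
\begin{enumerate}
\item[(F1)] $h(n)$ has a positive limit $e_0$ as $n\to0$,
\item[(F2)] $0<v_s<1$,
\item[(F3)] $0\le W\le1/3$,
\item[(F4)] $D:=1+3(v_s^2-W)$ is a nondecreasing function of $n$.
\end{enumerate}
The first three are those of Refs.~\cite{CMS,CSFlow}, and they imply $0<D<4$. For a polytrope, $h=e_0+Kn^{\gamma-1}$, one has $2W=\gamma-1-v_s^2>0$ and $D=(5-3\gamma+9v_s^2)/2$. Hence all four conditions hold for $1<\gamma\le5/3$.

With $u$ the radial component of the four-velocity, a steady radial flow satisfies
\begin{equation}
r^2nu=\mbox{const},\qquad h^2\left(1-\frac{r_H}{r}+u^2\right)=h_\infty^2 .
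\label{Eq:Flow}
\end{equation}
Under (F1)--(F3) there is, for each density $n_\infty>0$ at infinity, a unique accreting solution which is regular for $r\ge r_H$~\cite{CSFlow}. Its density decreases with $r$, and at its sonic radius
\begin{equation}
u_c^2=\frac{r_H}{4r_c}=\frac{v_c^2}{1+3v_c^2},\qquad \frac{h_c^2}{h_\infty^2}=1+3v_c^2 .
\label{Eq:Sonic}
\end{equation}
For $r>r_c$ the acoustic metric is~\cite{Moncrief,CMS}
$$
\mathfrak{G}=R^2\left[H(-dT^2+dr_*^2)+d\vartheta^2+\sin^2\vartheta\,d\varphi^2\right],
$$
where
$$
R^2=\frac{nr^2}{hv_s},\qquad H=\frac{f}{r^2},\qquad dr_*=\frac{v_s}{f}dr,\qquad f=v_s^2\frac{h_\infty^2}{h^2}-u^2 .
$$
Its surface gravity is $\kappa=u_c^2\delta/(r_cv_c)$ with $\delta^2:=D(n_c)$, which agrees with Eq.~(\ref{Eq:Parameters}) for polytropes. Circular sound rays lie at the critical points of $H$, which we call phonon spheres. At a maximum of $H$ we set
$$
\Omega^2:=H,\qquad \lambda^2:=-\frac{1}{2H}\frac{d^2H}{dr_*^2}.
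$$

A perturbation of the fluid potential of the form $e^{sT}\psi(r)Y_\ell/R$, with $Y_\ell$ a spherical harmonic of degree $\ell$, obeys
\begin{equation}
-\frac{d^2\psi}{dr_*^2}+\left[L^2H+\frac1R\frac{d^2R}{dr_*^2}\right]\psi=-s^2\psi .
\label{Eq:Mode}
\end{equation}
For $\sigma>0$ let $\psi_\pm$ be the solutions asymptotic to $e^{\mp sr_*}$ as $r_*\to\pm\infty$. As in Ref.~\cite{CMS}, the quasi-normal frequencies are the zeros of the analytic continuation of their Wronskian, and it suffices to consider $\omega>0$. There are no zeros with $\sigma>0$, because the operator on the left-hand side equals $-R^{-1}\partial_{r_*}R^2\partial_{r_*}R^{-1}+L^2H$ and is nonnegative.

\section{Circular sound rays from a separation of variables}
\label{Sec:Rays}

In this section we rewrite the flow equations so that the shape of $H$ can be determined without solving them.

\subsection{Reduction to a separated equation}

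Introduce the dimensionless quantities
$$
x:=\frac{r}{r_c},\qquad y:=\left(\frac{n_c}{n}\right)^{2/3},\qquad w:=\frac yx,\qquad b:=\frac{v_s}{v_c},\qquad Q:=yb^2\frac{h_c^2}{h^2},
$$
and let a dot denote $y\,d/dy$. Then $u^2=u_c^2w^4/y$ and $r_H/r=4u_c^2w/y$, so the second of Eqs.~(\ref{Eq:Flow}) separates:
\begin{equation}
w^4-4w+3=(1-w)^2(w^2+2w+3)=G(y),\qquad G(y):=3-\frac{y}{u_c^2}\left(1-\frac{h_\infty^2}{h^2}\right).
\label{Eq:Separated}
\end{equation}
This plays the role of Bondi's separation in terms of radius and Mach number~\cite{Bondi}. Using $\dot h/h=-3v_s^2/2$ and Eq.~(\ref{Eq:Sonic}) we find
\begin{equation}
\dot b=-\tfrac32Wb,\qquad \dot Q=DQ,\qquad P:=\dot G=G-3+3Q,\qquad y^2\frac{d^2G}{dy^2}=\dot P-P=3QD,
\label{Eq:System}
\end{equation}
with $b=Q=1$ and $G=P=0$ at $y=1$. Thus $G$ is increasing and strictly convex for $y>1$, and $Q\ge1$ there.

For $r>r_c$ we have $y\ge1$, and $y=1$ would force $w=x=1$. Hence $y>1$ and $w\ne1$. Since $w\to0$ at infinity, $0<w<1$. The exterior is therefore parametrized by $1<y<y_\infty$, where $G(y_\infty)=3$, and $w$ decreases from $1$ to $0$. Define
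$$
q:=1-w^3,\qquad j:=-\frac{\dot w}{w}=\frac{P}{4wq}>0,\qquad m:=\frac{w^4}{Q}.
$$
Eqs.~(\ref{Eq:Separated},\ref{Eq:System}) give
\begin{equation}
3(Q-w^4)=P+4wq=4wq(1+j),
\label{Eq:Identity}
\end{equation}
so that $m$, the squared Mach number, lies in $(0,1)$. Finally, let $\xi:=2\kappa r_*$. From $f=u_c^2(Q-w^4)/y$ and $\dot x=(1+j)x$ we obtain
\begin{equation}
\frac{H}{\kappa^2}=\frac{1+3v_c^2}{\delta^2}\,\frac{w^2(Q-w^4)}{y^3},\qquad
R\propto\frac{Q^{1/4}}{wb},\qquad
\frac{dx}{d\xi}=\frac{Q-w^4}{2\delta by},\qquad
\Lambda:=\frac{d\log y}{d\xi}=\frac{2w^2q}{3\delta by^2}.
\label{Eq:Geometry}
\end{equation}

For polytropes, the system~(\ref{Eq:System}) and the expressions~(\ref{Eq:Geometry}) contain only the parameters $\gamma$ and $v_c^2$. If $\gamma<5/3$ they remain meaningful at $v_c=0$. There $Q=yb^2$, and they are exactly the equations which the same substitutions produce for the transonic Bondi flow and its acoustic metric~\cite{CSBondi}. By a \emph{polytropic flow} we mean either a polytropic Michel flow with $1<\gamma\le5/3$ or one of these Bondi flows.

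\subsection{Uniqueness of the phonon sphere}

\begin{theorem}
\label{Thm:Sphere}
For every Michel flow satisfying (F1)--(F4), and for every polytropic flow, $H$ has exactly one critical point in $r>r_c$, and it is a nondegenerate maximum. On the other hand, there is a Michel flow with an analytic equation of state satisfying (F1)--(F3) for which $H$ has a local minimum in $r>r_c$.
\end{theorem}

\proof
By Eq.~(\ref{Eq:Geometry}), the critical points are the zeros of
\begin{equation}
\Theta:=(1-m)\dot H/H=D+2j(3m-1)-3(1-m).
\label{Eq:Theta}
\end{equation}
Differentiating the definitions of $m$ and $j$ and using Eq.~(\ref{Eq:Identity}) gives
$$
\dot m=-m(4j+D),\qquad \frac{dj}{d\log y}=(1+j)\left[j+\frac{D-4mj^2}{1-m}\right].
$$
Since (F4) means $\dot D\le0$,
\begin{equation}
\dot\Theta\le2(3m-1)\frac{dj}{d\log y}-3m(1+2j)(4j+D).
\label{Eq:ThetaDot}
\end{equation}

We first show that $D\le4j^2$. From $Q\ge1$ and $\dot D\le0$ we have $(P^2)^{\displaystyle\cdot}=2P(P+3QD)\ge6D\dot G\ge6(DG)^{\displaystyle\cdot}$. Integration from $y=1$ gives $P^2\ge6DG$. Next, the inequalities $w^2(1+w+w^2)\le3$ and $2(1+w+w^2)\le w^2+2w+3$ imply $(4wq)^2\le24G$. Hence $4j^2=4P^2/(4wq)^2\ge D$.

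Suppose $m\ge1/3$. Then $0\le2(3m-1)\le4m$, and $D\le4j^2$ gives $dj/d\log y\le(1+j)(j+D)$. Therefore
$$
\dot\Theta\le m\left[4(1+j)(j+D)-3(1+2j)(4j+D)\right]=m\left[D-8j-20j^2-2jD\right]\le-8mj .
$$
Suppose instead $m<1/3$. Then $-dj/d\log y\le6mj^2(1+j)$, and Eq.~(\ref{Eq:Theta}) gives $2j(1-3m)\le D+|\Theta|$. Using $D<4$,
$$
\dot\Theta\le6mj(1+j)(D+|\Theta|)-m(12j+24j^2+6jD)\le-12mj+6mj(1+j)|\Theta| .
$$
In both cases
\begin{equation}
\dot\Theta\le-2mj\left[4-3(1+j)|\Theta|\right].
\label{Eq:Key}
\end{equation}
Thus $\dot\Theta<0$ at every zero of $\Theta$, so there is at most one zero and it is simple. There is at least one, since $H$ is positive and tends to zero at both ends. This proves the first statement.

For the second, take a polytropic flow with $\gamma=5/3$ and $v_c^2<1/3$. Choose a point $y_1$ just outside its phonon sphere at which $-1/2<\Theta<0$, and let $n_1$ be the density there. Keeping $n_c$ and $v_c$, define a new analytic equation of state by
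$$
2W=g(n)-v_s^2,\qquad g(n):=\frac12+\frac16\tanh\left(p\log\frac{n}{n_1}\right),\qquad p>0 .
$$
Since $g$ is increasing and $g>1/3>v_c^2$, the solution satisfies $0<v_s^2<g<2/3$ for all $n$, and $v_s$ decays like a power as $n\to0$. Hence (F1)--(F3) hold. Consider the Michel flow with sonic density $n_c$. As $p\to\infty$, the functions $v_s$, $Q$, $G$, $P$, and with them $m$ and $j$, converge uniformly near $y_1$ to continuous limits, which agree with the polytropic ones for $y\le y_1$. The limit of $D=1-3g/2+9v_s^2/2$, however, jumps up by $1/2$ at $y_1$. For large $p$, Eq.~(\ref{Eq:Theta}) therefore shows that $\Theta$ is negative slightly below $y_1$ and positive slightly above it.
\qed

\section{Quasi-normal frequencies from complex scaling}
\label{Sec:Modes}

From now on we consider polytropic flows. Positive constants $c$ and $C$, and those implied by $O(\cdot)$ and $\lesssim$, are independent of the flow and of $\ell$ unless stated otherwise. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

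\subsection{Reduction to a semiclassical equation}

Place $\xi=0$ at the phonon sphere and let a prime denote the derivative with respect to $\xi$. For $\ell\ge1$, Eq.~(\ref{Eq:Mode}) becomes
\begin{equation}
-\epsilon^2\psi''+(U+\epsilon^2U_1)\psi=E\psi,\qquad
U:=\frac{\delta H}{4\kappa^2},\quad U_1:=\frac{R''}{R},\quad E:=-\left(\frac{\epsilon s}{2\kappa}\right)^2 .
\label{Eq:Semi}
\end{equation}
The factor $\delta$ is chosen so that the potentials $U$ do not degenerate anywhere in the family.

\begin{lemma}
\label{Lem:Uniform}
For all polytropic flows the following hold.
\begin{enumerate}
\item[(i)] $U(0)\asymp1$, and for each $X>0$ there is a constant $c_X>0$ such that $-\xi U'(\xi)\ge c_X\xi^2$ for $-X\le\xi\le X$.
\item[(ii)] $U$ and $U_1$ extend holomorphically to $|\im\xi|<c(1+|\re\xi|)$, where $|U|+|U_1|\lesssim(1+|\xi|)^{-2}$.
\end{enumerate}
\end{lemma}

\proof
Write
\begin{equation}
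D=\delta^2(1-\theta+\theta b^2),\qquad \theta:=\frac{9v_c^2}{2\delta^2}\in[0,1].
\label{Eq:theta}
\end{equation}
By (F3), $1/y\le b^2\le1$, so $\delta^2/y\le D\le\delta^2$. Integrating $d^2G/dy^2\ge3\delta^2/y^3$ twice gives $G\ge3\delta^2(y-1)^2/(2y)$. Since $G<3$ and $\delta^2<4$, this implies $\delta^2y<10$, and hence $0\le\log Q\le\delta^2\log y<10$. Consequently $\delta^2y^{-3}\lesssim d^2G/dy^2\lesssim\delta^2y^{-2}$. Integrating again, and using $G\asymp q^2$ and $1\le h_c^2/h^2\le1+3v_c^2$, we obtain
\begin{equation}
Q\asymp1,\qquad b\asymp y^{-1/2},\qquad P\asymp\delta^2(y-1),\qquad q\asymp1-w\asymp\frac{\delta(y-1)}{\sqrt y},\qquad j\asymp\frac{\delta\sqrt y}{w},\qquad\delta\sqrt y\lesssim1 .
\label{Eq:Bounds}
\end{equation}
In particular $1-w\lesssim\delta\sqrt y$, so $w(1+j)\asymp w+\delta\sqrt y\asymp1$, and $Q-w^4\asymp q$ by Eq.~(\ref{Eq:Identity}). Also $1-1/x=(y-w)/y\asymp1-1/y$. Eq.~(\ref{Eq:Geometry}) now yields
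\begin{equation}
\frac{dx}{d\xi}\asymp1-\frac1x,\qquad U\asymp\left(1-\frac1x\right)\frac{1}{x^2\sqrt y},\qquad \Lambda\asymp\frac{w^2(y-1)}{y^2}.
\label{Eq:Bounds2}
\end{equation}
Since $1\le y\le x$, the maximum of $U$ is $\asymp1$ and is attained where $x-1\asymp1$.

On $|\xi|\le X$ it follows, with constants depending only on $X$, that $x-1$, $y-1$, $w$, $m$, $\Lambda$ and $U$ are $\asymp1$, while $j\asymp1-m\asymp\delta$. By Eq.~(\ref{Eq:Key}), $\Theta'=\Lambda\dot\Theta\le-c\delta$ wherever $|\Theta|\le c$. As $\Theta(0)=0$, this gives $-\mbox{sign}(\xi)\,\Theta\ge\min(c\delta|\xi|,c)\gtrsim\delta|\xi|$. Now (i) follows from $U'=U\Lambda\Theta/(1-m)$. Part (ii) is proved in the appendix.
\qed

Set $E_0:=U(0)$ and $\beta:=\sqrt{-U''(0)/2}$. Both are $\asymp1$ by the lemma, and
\begin{equation}
L\Omega=\frac{2\kappa\sqrt{E_0}}{\epsilon}\asymp\frac{\kappa}{\epsilon},\qquad \lambda=\frac{2\kappa\beta}{\sqrt{E_0}}\asymp\kappa .
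\label{Eq:Scales}
\end{equation}

\subsection{Computation of the frequencies}

\begin{theorem}
\label{Thm:Main}
Fix an integer $J\ge1$ and $0<\eta<1$. There is $\epsilon_0>0$ such that, for every polytropic flow and every $\ell\ge1$ with $\epsilon\le\epsilon_0$, the region
\begin{equation}
\sigma\ge-J\lambda,\qquad \omega\ge\eta L\Omega
\label{Eq:Region}
\end{equation}
contains exactly $J$ quasi-normal frequencies. They are simple and satisfy Eq.~(\ref{Eq:Main}) for $k=0,\ldots,J-1$, with
\begin{equation}
c_k=\left(k+\tfrac12\right)^2\lambda^2+4\kappa^2\left[U_1+\frac{2k^2+2k+1}{16}\,\frac{U''''}{U''}-\frac{30k^2+30k+11}{144}\left(\frac{U'''}{U''}\right)^2\right]_{\xi=0}.
\label{Eq:ck}
\end{equation}
The number $\epsilon_0$ and the error constants depend only on $J$ and $\eta$.
\end{theorem}

\proof
In this proof constants may depend on $J$ and $\eta$.

\emph{Step 1: an eigenvalue problem.} Let $\phi>0$ be a small angle, which will be fixed in Step 2 in terms of $\eta$. Restricting Eq.~(\ref{Eq:Semi}) to the line $\xi=e^{-i\phi}\tau$, $\tau\in\Real$, gives the operator
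$$
{\cal H}:=-\epsilon^2e^{2i\phi}\partial_\tau^2+(U+\epsilon^2U_1)(e^{-i\phi}\tau),
$$
with domain the Sobolev space $H^2(\Real)$. By Lemma~\ref{Lem:Uniform}(ii) the potential is integrable along this line. The Volterra iteration for $\psi_\pm$ used in Ref.~\cite{CMS} therefore converges along it whenever $\re(se^{-i\phi})>0$, and the result is analytic in $s$. By Cauchy's theorem it agrees with $\psi_\pm$ for real $s>0$, so it is their analytic continuation. In this half plane $\psi_\pm$ span the solutions which decay as $\tau\to\pm\infty$, and all other solutions grow exponentially. Hence such an $s$ is a quasi-normal frequency if and only if $E$ is an eigenvalue of ${\cal H}$.

A frequency in the region~(\ref{Eq:Region}) has $-J\lambda\le\sigma\le0$. By Eq.~(\ref{Eq:Scales}), for small $\epsilon$ it lies in this half plane, and
\begin{equation}
\re E\ge\eta^2E_0/2,\qquad 0\le\im E\le C\epsilon\sqrt{\re E}.
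\label{Eq:Window}
\end{equation}

\emph{Step 2: these eigenvalues satisfy $|E-E_0|\le C\epsilon$.} Let $\rho(\tau):=\min(\tau^2,1)$. Lemma~\ref{Lem:Uniform}, Cauchy's estimates and $U'(0)=0$ give
\begin{equation}
E_0-U(\tau)\asymp\rho,\qquad 0\le-\tau U'(\tau)\lesssim\rho,\qquad
U(e^{-i\phi}\tau)=U(\tau)-i\phi\,\tau U'(\tau)+O(\phi^2\rho),
\label{Eq:Taylor}
\end{equation}
with constants independent of $\phi$. Define ${\cal E}[\psi]:=\epsilon^2\|\partial_\tau\psi\|^2+\int\rho|\psi|^2d\tau$. The imaginary part of $e^{-i\phi}[U(e^{-i\phi}\tau)-E_0]$ is $\phi(E_0-U-\tau U')+O(\phi^2\rho)$. For fixed small $\phi$ we therefore have
\begin{equation}
\im\left[e^{-i\phi}\langle\psi,({\cal H}-E_0)\psi\rangle\right]\ge c\,{\cal E}[\psi]-C\epsilon^2\|\psi\|^2,\qquad\psi\in H^2(\Real).
\label{Eq:Coercive}
\end{equation}
Now let $\psi$ be a normalized eigenfunction whose eigenvalue satisfies Eq.~(\ref{Eq:Window}). Then Eq.~(\ref{Eq:Coercive}) gives $(\re E-E_0)\sin\phi\le\im E+C\epsilon^2$. For small $\epsilon$ this implies $\re E\le2E_0$ and $\im E\le C\epsilon$.

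Put $\chi:=[U(\tau)-\re E]/(2E_0)$, so that $|\chi|\le1$ and $|\partial_\tau\chi|\lesssim1$. Multiply $({\cal H}-E)\psi=0$ by $(1+i\phi\chi)\bar\psi$, integrate and take the imaginary part. Since $\im[e^{2i\phi}(1+i\phi\chi)]\ge\phi/2$, the derivative terms contribute at least $\frac14\phi\epsilon^2\|\partial_\tau\psi\|^2-C\epsilon^2$. Using Eq.~(\ref{Eq:Taylor}) for the potential, we get
$$
\frac{\phi}{4}\epsilon^2\|\partial_\tau\psi\|^2+\phi\int\left[-\tau U'+2E_0\chi^2+O(\phi\rho)\right]|\psi|^2d\tau\le\im E+C\epsilon^2 .
$$
Choose $X$ so that $U\le\eta^2E_0/4$ for $|\tau|\ge X$. There $|\chi|\ge\eta^2/8$, while for $|\tau|\le X$ Lemma~\ref{Lem:Uniform}(i) applies. Thus $-\tau U'+2E_0\chi^2\ge c\rho$ with $c$ independent of $\phi$. We now fix $\phi$ small enough to absorb the term $O(\phi\rho)$. This gives ${\cal E}[\psi]\le C\epsilon$, and hence
$$
|E-E_0|=|\langle\psi,({\cal H}-E_0)\psi\rangle|\le C\,{\cal E}[\psi]+C\epsilon^2\le C\epsilon .
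$$

\emph{Step 3: counting.} Set $\tau=\sqrt\epsilon\,t$ and compare
$$
A_\epsilon:=-\frac{ie^{-i\phi}}{\epsilon}({\cal H}-E_0)\qquad\mbox{with}\qquad
A_0:=-ie^{i\phi}\left[-\partial_t^2+e^{i(\pi-4\phi)}\beta^2t^2\right].
$$
We use the following known fact~\cite{Sjostrand74,DK}. For $\alpha\ne0$ with $|\arg\alpha|<\pi$, the operator $-\partial_t^2+\alpha t^2$ is closed on $\{\psi\in H^2(\Real):\|t^2\psi\|<\infty\}$, it has compact resolvent, and its spectrum consists of the algebraically simple eigenvalues $(2k+1)\sqrt\alpha$. Thus $A_0$ has the eigenvalues $z_k=(2k+1)\beta e^{-i\phi}$, and $(1+t^2)(A_0+1)^{-1}$ is bounded. All bounds on $A_0$ are uniform, because $\beta$ ranges over a compact subset of $(0,\infty)$.

Let $\mu(t):=[1+\min(t^2,1/\epsilon)]^{1/2}$. By Eq.~(\ref{Eq:Coercive}), $\re\langle\psi,(A_\epsilon+1)\psi\rangle\ge c\|\mu\psi\|^2$. The same holds for the adjoint, which is the complex conjugate operator. Hence $A_\epsilon+1$ is invertible, and $\|(A_\epsilon+1)^{-1}\mu\|=\|\mu(A_\epsilon^*+1)^{-1}\|\le C$. By Taylor's theorem, $A_\epsilon-A_0$ is multiplication by a function bounded by
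$$
C\epsilon+Ct^2\min(\sqrt\epsilon\,|t|,1)\le C\sqrt\epsilon\,\mu(t)(1+t^2).
$$
The resolvent identity now gives $\|(A_\epsilon+1)^{-1}-(A_0+1)^{-1}\|\le C\sqrt\epsilon$.

Consequently, on any bounded set with small fixed discs around the $z_k$ removed, $(A_\epsilon-z)^{-1}$ exists for small $\epsilon$ and differs from $(A_0-z)^{-1}$ by $O(\sqrt\epsilon)$. The spectral projections belonging to the discs then have rank one. Each disc thus contains exactly one eigenvalue $z_k(\epsilon)$, which is algebraically simple. By Step 2 these account for all frequencies in the region~(\ref{Eq:Region}). Since $\bar\psi$ is the corresponding eigenfunction of the adjoint, algebraic simplicity means $\int\psi^2d\tau\ne0$. This integral is a nonzero multiple of the derivative of the Wronskian, so the zero is simple.

\emph{Step 4: expansion.} The operator $(z-z_k(\epsilon))(A_\epsilon-z)^{-1}$ is holomorphic in the $k$th disc and uniformly bounded on its boundary. By the maximum principle,
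\begin{equation}
|z-z_k(\epsilon)|\,\|\psi\|\le C\|(A_\epsilon-z)\psi\|
\label{Eq:Stability}
\end{equation}
for all $z$ in the disc and all $\psi\in H^2(\Real)$. It therefore suffices to construct approximate eigenfunctions. Put $\xi=\nu\zeta$ with $\nu^2=-i\epsilon/\beta$. Taylor expansion at $\xi=0$ gives
$$
{\cal H}-E_0=i\beta\epsilon\left[-\partial_\zeta^2+\zeta^2+\nu\frac{U'''}{3U''}\zeta^3+\nu^2\left(\frac{U''''}{12U''}\zeta^4+U_1\right)+\ldots\right].
$$
The bracket is a series in $\nu$ with real, uniformly bounded coefficients, and it is invariant under $(\nu,\zeta)\mapsto(-\nu,-\zeta)$. Rayleigh--Schr\"odinger theory therefore gives a formal eigenvalue which is a real series in $\nu^2$. The terms of the formal eigenfunction are polynomials times $e^{-\zeta^2/2}$, and they decay on our line because $\re\zeta^2=\beta t^2\sin2\phi$. Since the derivatives of $U$ and $U_1$ are uniformly bounded on the line, truncation gives approximate eigenfunctions with error of any prescribed order in $\epsilon$.

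To second order, a perturbation $a_3\zeta^3+a_4\zeta^4$ shifts the level $2k+1$ by $\frac34a_4(2k^2+2k+1)-\frac1{16}a_3^2(30k^2+30k+11)$. As $i\beta\epsilon\nu^2=\epsilon^2$, Eq.~(\ref{Eq:Stability}) yields
$$
E=E_0+i(2k+1)\beta\epsilon+E_2\epsilon^2+iE_3\epsilon^3+O(\epsilon^4),
$$
where $E_2$ is the square bracket in Eq.~(\ref{Eq:ck}) and $E_3$ is real and bounded. By Eq.~(\ref{Eq:Scales}), the real and imaginary parts of this equation read
$$
\omega^2-\sigma^2=L^2\Omega^2+4\kappa^2E_2+O(\kappa^2\epsilon^2),\qquad
-2\sigma\omega=(2k+1)L\Omega\lambda\left[1+O(\epsilon^2)\right].
$$
These imply Eq.~(\ref{Eq:Main}). For small $\epsilon$ the frequency lies in the region~(\ref{Eq:Region}) exactly when $k<J$.
\qed

\section{Results for the scaling of the frequencies}
\label{Sec:Results}

We now examine the limit $r_c/r_H\to\infty$, which by Eq.~(\ref{Eq:Sonic}) is the limit $v_c\to0$. Eqs.~(\ref{Eq:Main},\ref{Eq:Scales}) show that $-\sigma\asymp\kappa$ and $\omega\asymp\kappa L/\sqrt\delta$ throughout the range of Theorem~\ref{Thm:Main}. The outcome therefore depends on whether $\delta$ stays away from zero.

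\subsection{Fixed adiabatic index below $5/3$}

In this case the scaling law holds for every multipole and every overtone, with no smallness assumption on $\epsilon$.

\begin{theorem}
\label{Thm:Scaling}
Fix $1<\gamma<5/3$ and $\ell\ge0$. Let ${\cal D}$ be a closed disc in the half plane $\im(s/\kappa)>0$ whose boundary contains no quasi-normal value $s/\kappa$ of the Bondi flow. For large $r_c/r_H$, the Michel and Bondi flows have the same number of quasi-normal values $s/\kappa$ in ${\cal D}$, counted with multiplicity. A Bondi value of multiplicity $p$ is approached by $p$ Michel values at the rate $O((r_H/r_c)^{1/p})$, with a constant depending on $\gamma$, $\ell$ and ${\cal D}$. If $p=1$, then $s/\kappa$ is a convergent power series in $r_H/r_c$.
\end{theorem}

\proof
Regard $a:=v_c^2=r_H/(4r_c-3r_H)$ as a complex parameter near $0$. The solution of Eq.~(\ref{Eq:System}) is analytic in $(y,a)$. Since $\delta\ne0$, the function $G$ has a zero of order exactly two at $y=1$. Its square root is therefore analytic, and for $a=0$ it has a positive derivative on $[1,y_\infty]$. The equation $\sqrt G=(1-w)\sqrt{w^2+2w+3}$ thus defines $y$ as an analytic function of $(w,a)$ near $[0,1]\times\{0\}$. Moreover, $1/x=w/y$ has a positive derivative with respect to $w$ on that set. Hence $y$, $w$, $b$, $Q$ and ${\cal N}:=dx/d\xi$ are analytic in $(1/x,a)$ near $[0,1]\times\{0\}$.

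By Eq.~(\ref{Eq:Geometry}), the mode equation takes the form
$$
-{\cal N}\partial_x({\cal N}\partial_x\psi)+{\cal N}x^{-2}V\psi=-(s/2\kappa)^2\psi,
$$
with $V$ analytic in the same sense. Here ${\cal N}=x-1+O((x-1)^2)$, and for $a=0$ it is positive on $1<x\le\infty$. Up to a nonzero factor, $\psi_-$ is the Frobenius solution at $x=1$ with exponent $s/2\kappa$. It is analytic in $(s/\kappa,a)$, because the two exponents differ by the nonreal number $s/\kappa$. The solution $\psi_+$ is given by the Volterra iteration along the ray $x=x_0-i\tau$, $\tau\ge0$. For large $x_0$, small $|a|$ and $s/\kappa$ near ${\cal D}$, the real part of $s\xi/\kappa$ increases along this ray. The iteration therefore converges uniformly, and $\psi_+$ is analytic as well.

Up to a nonzero factor, the Wronskian is thus a holomorphic function of $(s/\kappa,a)$ near ${\cal D}\times\{0\}$, equal at $a=0$ to that of the Bondi flow. The claims follow from Rouch\'e's theorem and the implicit function theorem.
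\qed

\subsection{Adiabatic index at or near $5/3$}

When $\delta\to0$, Theorem~\ref{Thm:Main} applies to all $\ell\ge1$ at once. The limit depends on the parameter $\theta$ of Eq.~(\ref{Eq:theta}), which is $0$ for Bondi flows and $1$ for $\gamma=5/3$. Define
$$
\Gamma(y):=(1-\theta)(y-1-\log y)+\theta\,\frac{(y-1)^2}{2y}.
$$

\begin{theorem}
\label{Thm:Corner}
The equation $\dot\Gamma=6\Gamma$ has a unique root $y_\theta>1$. For fixed $k$ and $\delta\to0$, the frequencies of Theorem~\ref{Thm:Main} satisfy, uniformly in $\theta\in[0,1]$ and $\ell\ge1$,
\begin{equation}
\frac\omega\kappa=\frac{L}{\sqrt\delta}\,\frac{[8\Gamma(y_\theta)]^{1/4}}{y_\theta^{3/2}}\left[1+O(\delta)\right],\qquad
\frac\sigma\kappa=-\left(k+\tfrac12\right)\sqrt{\frac{2}{y_\theta^3}\left[30\Gamma(y_\theta)-1+\theta-\frac{\theta}{y_\theta}\right]}+O(\delta).
\label{Eq:Crossover}
\end{equation}
For $\gamma=5/3$, where $\delta^2=9r_H/(8r_c-6r_H)$, one has more precisely
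\begin{eqnarray}
\frac\sigma\kappa&=&-\left(k+\tfrac12\right)\sqrt{\frac{250}{343}}+O(\delta),
\label{Eq:MonoSigma}\\
\frac{\omega^2}{\kappa^2}&=&\ell(\ell+1)\left[\frac{4}{5\delta}\left(\frac57\right)^{7/2}-\frac{200}{7203}\right]-\frac{625+1150\,k(k+1)}{9604}+O(\ell^2\delta).
\label{Eq:MonoOmega}
\end{eqnarray}
\end{theorem}

\proof
Since $3=G(y_\infty)\lesssim\delta^2y_\infty$, any compact interval in $y>1$ belongs to the exterior for small $\delta$. The following expansions hold on such intervals, together with their derivatives. From $v_c^2\le2\delta^2/9$ we have $3W=1+O(\delta^2)$. Eqs.~(\ref{Eq:System},\ref{Eq:theta}) and then Eq.~(\ref{Eq:Separated}) give
$$
b^2=\frac1y+O(\delta^2),\quad G=3\delta^2\Gamma+O(\delta^4),\quad Q=1+\delta^2(\dot\Gamma-\Gamma)+O(\delta^4),\quad
1-w=\delta\sqrt{\frac\Gamma2}+\frac{\delta^2\Gamma}{6}+O(\delta^3).
$$
Substituting into Eq.~(\ref{Eq:Geometry}),
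\begin{equation}
\frac{H}{\kappa^2}=\frac1{y^3}\left[\frac{\sqrt{8\Gamma}}{\delta}+\dot\Gamma-\frac{22}{3}\Gamma\right]+O(\delta),\qquad
\Lambda^2=\frac{2\Gamma}{y^3}+O(\delta),\qquad R\propto\sqrt y+O(\delta).
\label{Eq:Inner}
\end{equation}
Thus $U$ tends to $\sqrt{\Gamma/2}/y^3$, whose critical points are the roots of $\dot\Gamma=6\Gamma$. By Eq.~(\ref{Eq:Bounds2}), compact intervals in $y>1$ correspond to bounded $\xi$, so Lemma~\ref{Lem:Uniform}(i) passes to the limit. The root is therefore unique and nondegenerate, and the phonon sphere lies at $y_\theta+O(\delta)$. There $\lambda^2/\kappa^2=-2\Lambda^2\ddot U/U$. Using $\ddot\Gamma=\dot\Gamma+1-\theta+\theta/y$ we obtain, at $y=y_\theta$,
\begin{equation}
\frac{\Omega^2}{\kappa^2}=\frac{1}{y^3}\left[\frac{\sqrt{8\Gamma}}{\delta}-\frac43\Gamma\right]+O(\delta),\qquad
\frac{\lambda^2}{\kappa^2}=\frac{2}{y^3}\left[30\Gamma-1+\theta-\frac\theta y\right]+O(\delta).
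\label{Eq:OmegaLambda}
\end{equation}
Since $\epsilon^2\le\delta/2$ and $c_k=O(\kappa^2)$, Eq.~(\ref{Eq:Crossover}) follows from Theorem~\ref{Thm:Main}.

For $\theta=1$ the root is $y_\theta=7/5$, where $\Gamma=2/35$. This gives Eq.~(\ref{Eq:MonoSigma}) and the square bracket in Eq.~(\ref{Eq:MonoOmega}). Up to $O(\delta)$, Eq.~(\ref{Eq:Inner}) reduces to
$$
U=\tfrac12\left(y^{-5/2}-y^{-7/2}\right),\qquad R\propto y^{1/2},\qquad \frac{d}{d\xi}=\left(1-\frac1y\right)\frac{d}{dy}.
$$
At $y=7/5$ these give $U_1=100/2401$, $U'''/U''=-15/49$ and $U''''/U''=-3700/2401$. Eq.~(\ref{Eq:ck}) then yields $c_k/\kappa^2=-[625+1150k(k+1)]/9604+O(\delta)$.
\qed

The leading terms of Eqs.~(\ref{Eq:MonoSigma},\ref{Eq:MonoOmega}) are Eq.~(\ref{Eq:MonoIntro}). They can also be expressed through the sound speed $v_\infty$ at infinity. For $\gamma=5/3$ one has $e_0/h=1-3v_s^2/2$, and Eq.~(\ref{Eq:Sonic}) gives $v_c^2\simeq2v_\infty/3$ for small $v_\infty$. Hence $\delta^2\simeq3v_\infty$, $\kappa\simeq8\sqrt2\,v_\infty^2/(3r_H)$ and
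$$
\sigma\simeq-1.61\,(2k+1)\frac{v_\infty^2}{r_H},\qquad \omega\simeq1.42\sqrt{\ell(\ell+1)}\,\frac{v_\infty^{7/4}}{r_H}.
$$
For fixed $\gamma<5/3$ both quantities are instead proportional to $v_\infty^3/r_H$~\cite{CSBondi}. Small $\delta$ is the realistic regime for a monatomic gas: a sound speed of $12\,$km/s corresponds to $\delta\simeq0.011$.

For $\theta=0$ the root solves $\log y=5(y-1)/6$, so $y_\theta\simeq1.425$. Eq.~(\ref{Eq:Crossover}) becomes
$$
\omega/\kappa\simeq0.461\sqrt{\ell(\ell+1)}\,(5/3-\gamma)^{-1/4},\qquad \sigma/\kappa\simeq-0.441\,(2k+1).
$$
This proves the power law observed in Ref.~\cite{CSBondi} as an asymptotic statement for $\gamma\to5/3$, and it determines the constant. The limiting decay rates differ for $\theta=0$ and $\theta=1$, so the limits $\gamma\to5/3$ and $r_c/r_H\to\infty$ do not commute.

\subsection{Comparison with published values}

The tables of Ref.~\cite{CSBondi} provide an independent check, which plays no part in the proofs. For the Bondi flow with $\gamma\simeq4/3$ that work reports $\Omega/\kappa=0.60095$ and $\lambda/(2\kappa)=0.39006$. By Eq.~(\ref{Eq:Main}), $\omega^2-L^2\Omega^2$ should tend to a constant and $L^2(\sigma+\lambda/2)$ should stay bounded. Table~\ref{Tab:Check} shows that both are nearly constant from $\ell=1$ on. For $\gamma=1.66$, where $\delta=0.1$, Eq.~(\ref{Eq:OmegaLambda}) gives $\Omega/\kappa\simeq1.603$, and the published value is $1.604$.

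\begin{table}[h]
\begin{tabular}{|c|c|c|c|}\hline
$\ell$ & $s/\kappa$ from Ref.~\cite{CSBondi} & $(\omega^2-L^2\Omega^2)/\kappa^2$ & $L^2(\sigma+\lambda/2)/\kappa$\\ \hline
$1$ & $-0.3863+0.8217i$ & $-0.047$ & $0.008$\\
$2$ & $-0.3887+1.455i$ & $-0.050$ & $0.008$\\
$3$ & $-0.3893+2.069i$ & $-0.053$ & $0.009$\\
$4$ & $-0.3896+2.678i$ & $-0.051$ & $0.009$\\ \hline
\end{tabular}
\caption{Published fundamental frequencies for $\gamma\simeq4/3$, and the two combinations controlled by Theorem~\ref{Thm:Main}.}
\label{Tab:Check}
\end{table}

\section{Conclusions}
\label{Sec:Conclusions}

We have shown that every polytropic Michel flow with $1<\gamma\le5/3$ has a single, unstable phonon sphere. For small $\epsilon$ we have proved that it generates quasi-normal modes, and Eq.~(\ref{Eq:Main}) replaces the fit~(\ref{Eq:Fit}) by an expansion with a uniform error bound. Because the expansion parameter is $\sqrt{\delta/\ell(\ell+1)}$, all nonradial multipoles of a cold monatomic gas are in the eikonal regime. This settles the range of validity of the scaling law of Ref.~\cite{CMS} within the polytropic family. It holds for each fixed $\gamma<5/3$ and fails at $\gamma=5/3$, where the number of oscillations per damping time grows like $(r_c/r_H)^{1/4}$.

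Some questions remain open. We have not computed $\epsilon_0$, so for low multipoles with $\delta$ of order one the existence of the modes still rests on the numerical work of Refs.~\cite{CMS,CSBondi}. Theorem~\ref{Thm:Main} does not treat the monopole, and it does not exclude further modes with $\omega<\eta L\Omega$. For the Schwarzschild black hole, low-frequency modes of this kind were recently excluded at large $\ell$ by Stucker~\cite{Stucker}. Finally, the example in Theorem~\ref{Thm:Sphere} shows that a rapid change of the adiabatic index can create stable circular sound rays. Such rays are expected to support very long-lived modes~\cite{TZ}, and it would be interesting to know whether realistic equations of state produce them.

\appendix
\section{Uniform analytic continuation of the functions $U$ and $U_1$}

In this appendix we prove Lemma~\ref{Lem:Uniform}(ii). Analyticity in $1/r$ near infinity, shown in Ref.~\cite{CMS} for a fixed flow, is not sufficient, because we need bounds which persist as $\delta\to0$. We use instead an autonomous system for the six positive functions $Z=(y,w,q,P,Q,b)$. By the relations of Sec.~\ref{Sec:Rays},
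\begin{eqnarray*}
&&(\log y)'=\Lambda,\qquad (\log w)'=-\Lambda j,\qquad (\log q)'=3\Lambda jw^3/q,\\
&&(\log P)'=\Lambda+3\Lambda QD/P,\qquad (\log Q)'=\Lambda D,\qquad (\log b)'=-\tfrac34\Lambda(\gamma-1-v_c^2b^2),
\end{eqnarray*}
where $\Lambda=2w^2q/(3\delta by^2)$, $j=P/(4wq)$ and $D=\delta^2(1-\theta+\theta b^2)$. Each right-hand side is a sum of at most three monomials in $Z$ with fixed exponents. On the real axis each monomial is $O(w/y)=O(1/x)$, since by Eqs.~(\ref{Eq:Bounds},\ref{Eq:Bounds2})
$$
\Lambda\lesssim\frac{w^2}{y},\qquad \Lambda j\lesssim\frac wy,\qquad \frac{\Lambda jw^3}{q}\asymp\frac{w^4}{y},\qquad \frac{\Lambda Q\delta^2}{P}\asymp\frac{w^2}{y^2}.
$$

Fix a real $\xi_0$ and let $x_0:=x(\xi_0)$. On the complex polydisc $|\log Z_i-\log Z_i(\xi_0)|\le1$ each monomial changes by a bounded factor, so the right-hand sides are still $O(1/x_0)$. By Cauchy's existence theorem the solution extends holomorphically to the disc $|\xi-\xi_0|<cx_0$ and stays in the polydisc. Now
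$$
U=\frac{1+3v_c^2}{12\delta}\,\frac{w^2(P+4wq)}{y^3}
$$
is a sum of two monomials which are positive at $\xi_0$. Hence $|U|\lesssim U(\xi_0)\lesssim x_0^{-2}$ on this disc. Similarly, $R$ is a monomial, so $\log R$ varies by $O(1)$. Cauchy's estimates then give $U_1=(\log R)''+[(\log R)']^2=O(x_0^{-2})$ on the disc of half the radius. The extensions to overlapping discs agree, since they agree on the real axis. By Eq.~(\ref{Eq:Bounds2}), $x_0\asymp1+\xi_0$ for $\xi_0\ge0$, and $x_0\asymp1$ for $\xi_0\le0$. This proves the claim for $\re\xi\ge-X$, for any fixed $X$.

It remains to treat the sonic horizon. The equations for $b$ and $Q$ in~(\ref{Eq:System}) are polynomial with uniformly bounded coefficients. Hence $b$, $Q$ and $D/\delta^2$ are holomorphic and equal to $1+O(y-1)$ on a fixed complex disc around $y=1$. On a smaller fixed disc, Eqs.~(\ref{Eq:System}), (\ref{Eq:Separated}) and (\ref{Eq:Geometry}) give in turn
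$$
G=\tfrac32\delta^2(y-1)^2[1+O(y-1)],\qquad 1-w=\tfrac12\delta(y-1)[1+O(y-1)],\qquad y'=(y-1)[1+O(y-1)],
$$
with holomorphic, uniformly bounded remainders. In particular $U=O(y-1)$.

Integrating the last relation gives $e^{\xi-\xi_1}=(y-1)[1+O(y-1)]$ for a real constant $\xi_1$. This constant is uniformly bounded, because by Eq.~(\ref{Eq:Bounds2}) a fixed small value of $y-1$ is reached at bounded $\xi$. By inversion, $y$, $U$ and $\log R-\log R(r_c)$ are uniformly bounded holomorphic functions of $e^\xi$ on a fixed disc around $0$, and $U$ vanishes at its center. Therefore $|U|+|U_1|\lesssim e^{\re\xi}$ on a fixed half plane $\re\xi<-X$. This completes the proof.

\end{document}
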